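# A Direct Proof of the Moderate-Deviations Bounds for the Erlang-C Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cramér-type moderate-deviations theorem of Braverman, Dai, and Fang for the Erlang-C model. The balance equations of the queue are a trapezoidal discretization of the differential equation behind the approximating density. This gives a pointwise comparison of the two distributions, which one application of convexity integrates over either tail. The argument does not use Stein's method. It also gives a bound with absolute constants that does not require the staffing parameter to be fixed.

## 1. Introduction

We give an elementary proof of Theorem 3 of Braverman, Dai, and Fang (2020), the main theoretical result of that paper. The theorem bounds the relative error in the steady-state tail probabilities of the $M/M/n$ queue when the queue is replaced by a diffusion with a state-dependent coefficient $v_1(x)$.

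Let $W$ be the centered and scaled customer count of a queue with offered load $R$. It lives on a grid of mesh $\delta=1/\sqrt R$, and we write $\pi(y)=\mathbb P(W=y)$. A diffusion with generator $bf'+vf''$ has a stationary density proportional to $g/v$, where

$$g'(x)=-u(x)g(x),\qquad u=-b/v.$$

When $v=v_1$, the balance equations of the queue are exactly

$$\frac{\pi(y)-\pi(y-\delta)}{\delta}=-u(y)\,\frac{\pi(y)+\pi(y-\delta)}{2}. \tag{1}$$

One step of (1) multiplies $\pi$ by $(2-t)/(2+t)$, where $t=\delta u(y)$. This factor equals $e^{-t}$ up to an error of order $t^3$, and it takes about $z/\delta$ steps to travel from the origin to $\pm z$. Informally, $t$ is of order $\delta$ on the right and $\delta z$ on the left, so the accumulated errors are $z/R$ and $z^4/R$. These are the two terms that determine the ranges in the theorem. Two short lemmas make this count rigorous and treat both tails at once.

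### 1.1. Literature Review

**Diffusion approximations of the Erlang-C model.** The constant-coefficient approximation goes back to Halfin and Whitt (1981), and Braverman, Dai, and Feng (2016) bounded its error. Braverman and Dai (2016) showed that the $v_1$ approximation has error $O(1/R)$ for smooth test functions. That separate result is quoted as Theorem 1 in Braverman, Dai, and Fang (2020), and we neither use nor reprove it. Janssen, van Leeuwaarden, and Zwart (2011) obtained a refined approximation of the delay probability from expansions of the Poisson distribution.

**Moderate deviations by Stein's method.** The only earlier proof of the theorem that we know of is the original one. For the left tail, it uses derivative bounds for a Poisson equation, a nine-term expansion of the error, a bound on the moment generating function of $W$, and two weighted moment estimates. For the right tail, it relies on the proof of Theorem 4.1 in Braverman (2017). None of these ingredients is needed below. Wang and Maguluri (2026) use Stein's method to prove related bounds for queues with abandonment.

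**Product formulas.** Comparing the product formula of a birth–death chain with a diffusion density is a classical idea. The closest precedent is Section 3.2.2 of Doering, Sargsyan, and Sander (2005). They observe, for smooth rates, that the derivatives of the exact and Fokker–Planck potentials first differ at third order in the drift, which is the cancellation we use. In numerical analysis, Bou-Rabee and Vanden-Eijnden (2015, Section 6.2) bound the pointwise error in the stationary density of a random walk that discretizes a diffusion. The dilation argument in our Lemma 2 is a standard device for log-concave functions. What we add is a pointwise bound that holds on the whole line, including the kink in the drift and the empty state, and that can be integrated over any tail.

### 1.2. Notation and Organization of the Paper

We write $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. A *tail with endpoint $z$* is either $[z,\infty)$ with $z\ge0$ or $(-\infty,z]$ with $z\le0$. Section 2 defines the model and states the results. Section 3 contains the entire proof of the main theorem, and Section 4 concludes. The appendix treats the constant-coefficient approximation.

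## 2. Erlang-C Model

Consider an $M/M/n$ queue with arrival rate $\lambda$, service rate $\mu$, and offered load $R=\lambda/\mu<n$. Let $X$ be its steady-state customer count, and set

$$\delta=1/\sqrt R,\qquad \beta=\delta(n-R)>0,\qquad W=\delta(X-R).$$

Then $W$ takes values in $\mathcal W=\{-\sqrt R+k\delta:k=0,1,\dots\}$. The balance equations $\lambda\mathbb P(X=k-1)=\mu(k\wedge n)\mathbb P(X=k)$ become

$$\pi(y-\delta)=\big(1+\delta(y\wedge\beta)\big)\pi(y),\qquad y\in\mathcal W. \tag{2}$$

### 2.1. The $v_0$ and $v_1$ Approximations

Following Braverman, Dai, and Fang (2020), define

$$b(x)=-\mu(x\wedge\beta),\qquad v_0(x)=\mu,\qquad v_1(x)=\mu-\frac\delta2\,b\big(x\vee(-\sqrt R)\big).$$

For $i=0,1$, let $Y_i$ have density proportional to $v_i(x)^{-1}\exp\big(\int_0^x b/v_i\big)$ on $\mathbb R$. The laws of $W$, $Y_0$, and $Y_1$ depend only on $R$ and $n$, so we take $\mu=1$. Put

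$$u(x)=\frac{x\wedge\beta}{v_1(x)},\qquad U(x)=\int_0^xu(y)\,dy,\qquad g(x)=e^{-U(x)}.$$

The function $u$ is continuous. It equals $2x$ for $x\le-\sqrt R$, equals $2x/(2+\delta x)$ on $[-\sqrt R,\beta]$, and is constant for $x\ge\beta$. Therefore

$$u(0)=0,\qquad 0\le u'(x)\le4\quad\text{for }x\notin\{-\sqrt R,\beta\}. \tag{3}$$

In particular, $U$ is convex, and both $U$ and $|u|$ are nondecreasing as $x$ moves away from the origin. The function $g$ decays at least exponentially in both directions.

### 2.2. Error Bounds for the Approximations

The main theorem is Theorem 3 of Braverman, Dai, and Fang (2020).

**Theorem 1.** *For each $\beta>0$ there are $c_1,C>0$, depending on $\beta$ alone, such that whenever $n=R+\beta\sqrt R$,*

$$\left|\frac{\mathbb P(Y_1\ge z)}{\mathbb P(W\ge z)}-1\right|\le\frac C{\sqrt R}\Big(1+\frac z{\sqrt R}\Big),\qquad 0<z\le c_1R, \tag{4}$$

$$\left|\frac{\mathbb P(Y_1\le -z)}{\mathbb P(W\le -z)}-1\right|\le\frac C{\sqrt R}\Big(1+z+\frac{z^4}{\sqrt R}\Big),\qquad 0<z\le (c_1R^{1/4})\wedge R^{1/2}. \tag{5}$$

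We deduce both inequalities from a single bound in which $\beta$ need not be fixed. Define

$$m(x)=\sqrt{8+u(x)^2},\qquad \varepsilon(x)=\delta\,m(x)+\delta^2m(x)^2\big(1+U(x)\big).$$

**Proposition 1.** *Let $0<R<n$, and let $A$ be a tail with endpoint $z$. If $\varepsilon(z)\le1/208$, then*

$$\left|\frac{\mathbb P(Y_1\in A)}{\mathbb P(W\in A)}-1\right|\le1664\,\varepsilon(z).$$

The constants have not been optimized. The same argument also recovers Theorem 2 of Braverman, Dai, and Fang (2020), which concerns $v_0$.

**Theorem 2.** *For each $\beta>0$ there are $c_0,C>0$, depending on $\beta$ alone, such that whenever $n=R+\beta\sqrt R$,*

$$\left|\frac{\mathbb P(Y_0\ge z)}{\mathbb P(W\ge z)}-1\right|\le\frac{C(1+z)}{\sqrt R},\qquad 0<z\le c_0R^{1/2},$$

$$\left|\frac{\mathbb P(Y_0\le -z)}{\mathbb P(W\le -z)}-1\right|\le\frac{C(1+z^3)}{\sqrt R},\qquad 0<z\le (c_0R^{1/6})\wedge R^{1/2}.$$

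## 3. Proving Theorem 1

We work with the density of $Y_1$ and the histogram of $W$, each scaled to equal one at the origin:

$$p(x)=\frac{g(x)}{v_1(x)},\qquad q(x)=\frac{\mathbb P(x-\delta<W\le x)}{\mathbb P(-\delta<W\le0)}.$$

The first lemma compares both functions with $g$. It is proved in Section 3.1.

**Lemma 1.** *On all of $\mathbb R$,*

$$|p-g|\le\varepsilon g,\qquad |q-g|\le5\varepsilon g,\qquad q\le8g.$$

The second lemma says that the average error over a tail is controlled by the error at its endpoint. It is proved in Section 3.2.

**Lemma 2.** *If $A$ is a tail with endpoint $z$, then $\int_A\varepsilon g\le8\varepsilon(z)\int_Ag$.*

*Proof of Proposition 1.* Let $Q=\int_{\mathbb R}q$. The function $q$ vanishes below $-\sqrt R$. For $w\in\mathcal W$, it is constant on the cell $[w,w+\delta)$, and its integral there is $Q\pi(w)$. A cell that does not contain $z$ lies inside $A$ if $w\in A$ and outside $A$ otherwise. Hence

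$$\Big|Q\,\mathbb P(W\in A)-\int_Aq\Big|\le\delta q(z)\le8\delta g(z)=8\int_A\delta|u|g\le8\int_A\varepsilon g,$$

where the equality follows from $g'=-ug$. Set $\theta=(8+5)\cdot8\,\varepsilon(z)=104\,\varepsilon(z)\le1/2$. By Lemmas 1 and 2, the first two of the ratios

$$\frac{\int_Ap}{\int_Ag},\qquad\frac{Q\,\mathbb P(W\in A)}{\int_Ag},\qquad\frac{\int_{\mathbb R}p}{\int_{\mathbb R}g},\qquad\frac{Q}{\int_{\mathbb R}g} \tag{6}$$

lie in $[1-\theta,1+\theta]$. So do the last two, because $\mathbb R$ is the union of the two tails with endpoint $0$, and $\varepsilon(0)\le\varepsilon(z)$. Therefore

$$\left|\frac{\mathbb P(Y_1\in A)}{\mathbb P(W\in A)}-1\right|=\left|\frac{\int_Ap}{Q\,\mathbb P(W\in A)}\cdot\frac Q{\int_{\mathbb R}p}-1\right|\le\Big(\frac{1+\theta}{1-\theta}\Big)^2-1\le16\theta.\qquad\square$$

*Proof of Theorem 1.* Let $z\ge0$. Since $v_1\ge1$ on $[0,\infty)$ and $v_1\ge1/2$ everywhere,

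$$0\le u(z)\le\beta,\qquad U(z)\le\beta z,\qquad |u(-z)|\le2z,\qquad U(-z)\le z^2.$$

For $R\ge1$, these bounds and $(1+z^2)^2\le2(1+z^4)$ give

$$\varepsilon(z)\le K\delta(1+\delta z),\qquad\varepsilon(-z)\le19\,\delta(1+z+\delta z^4), \tag{7}$$

where $K$ depends only on $\beta$. In the ranges of (4) and (5), the right-hand sides of (7) are at most $K(\delta+c_1)$ and $19(\delta+c_1+c_1^4)$, respectively. Choose $c_1>0$ and $R_0\ge1$ so that both are at most $1/208$ for $R\ge R_0$. Proposition 1 then gives (4) and (5) for $R\ge R_0$.

Because $R+\beta\sqrt R$ is an integer, only finitely many values $R<R_0$ remain. For each of them, the denominators in (4) and (5) are at least $\mathbb P(W\ge c_1R)>0$ and $\pi(-\sqrt R)>0$, respectively. Increasing $C$ covers these cases. $\square$

### 3.1. Proof of Lemma 1

If $x<-\sqrt R$, then $q(x)=0$, $p(x)=2g(x)$, and $\varepsilon(x)\ge\delta|u(x)|>2$, so all three claims hold.

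Fix $x\ge-\sqrt R$ and put $h=\delta|u(x)|\le\delta m(x)$. On $[-\sqrt R,\infty)$ we have $v_1(y)=1+\frac\delta2(y\wedge\beta)$, and so

$$\frac1{v_1(y)}=1-\frac{\delta u(y)}2,\qquad\frac{1+\delta(y\wedge\beta)}{v_1(y)}=1+\frac{\delta u(y)}2. \tag{8}$$

The first identity gives $|p(x)/g(x)-1|=h/2\le\varepsilon(x)$. It also shows that $h\le2$, because $0<1/v_1\le2$.

We turn to $q$. Dividing (2) by $v_1(y)$ and using (8) gives

$$\big(2-\delta u(y)\big)\pi(y-\delta)=\big(2+\delta u(y)\big)\pi(y),$$

which is (1). Let $I=(x\wedge0,\,x\vee0]$, and for $y\in\mathcal W\cap I$ let $t_y=\delta|u(y)|\le h$. Since $u(y)$ has the sign of $y$, iterating this relation from the origin to $x$, in either direction, yields

$$q(x)=\prod_{y\in\mathcal W\cap I}\frac{2-t_y}{2+t_y}=e^{-S}\,\Pi,$$

where

$$S=\sum_{y\in\mathcal W\cap I}t_y,\qquad\Pi=\prod_{y\in\mathcal W\cap I}\phi(t_y),\qquad\phi(t)=e^t\,\frac{2-t}{2+t}.$$

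On $[0,2]$ we have $\phi\ge0$, $\phi(0)=1$, and $-\phi'(t)=t^2e^t/(2+t)^2\in[0,3t^2]$. Thus $1-t^3\le\phi(t)\le1$. The inequality $1-\prod a_j\le\sum(1-a_j)$ for $a_j\in[0,1]$ now gives

$$0\le\Pi\le1,\qquad1-\Pi\le\sum_{y\in\mathcal W\cap I}t_y^3\le h^2S. \tag{9}$$

Next, $S$ is a Riemann sum for $U(x)=\int_I|u|$. Since $|u|$ is monotone on $I$, each set $J_s=\{y\in I:|u(y)|>s\}$ is a subinterval of $[-\sqrt R,\infty)$. Its length $|J_s|$ therefore differs from $\delta\,\#(\mathcal W\cap J_s)$ by at most $\delta$, and

$$|S-U(x)|=\left|\int_0^{|u(x)|}\big(\delta\,\#(\mathcal W\cap J_s)-|J_s|\big)\,ds\right|\le h. \tag{10}$$

Finally, $q(x)/g(x)=e^{U(x)-S}\,\Pi$. By (9), (10), and $h\le2$,

$$\frac{q(x)}{g(x)}\le e^h\le8\wedge(1+5h)$$

and

$$1-\frac{q(x)}{g(x)}\le(1-e^{-h})+(1-\Pi)\le h+h^2\big(U(x)+h\big)\le5h+h^2U(x).$$

Since $5h+h^2U(x)\le5\varepsilon(x)$, the lemma follows. $\square$

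### 3.2. Proof of Lemma 2

For $x\in A$, let $T(x)=U(x)-U(z)\ge0$. The function $(1+t)^2e^{-t/2}$ has maximum $16e^{-3/2}<4$ on $[0,\infty)$. This fact and the convexity of $U$ give

$$\int_A(1+T)^2g\le4\int_Ae^{-(U(x)+U(z))/2}\,dx\le4\int_Ag\Big(\frac{x+z}2\Big)\,dx=8\int_Ag. \tag{11}$$

It remains to show that $\varepsilon\le\varepsilon(z)(1+T)^2$ on $A$. By (3) and $m^2\ge8$,

$$m(x)^2-m(z)^2=\int_z^x2uu'\le8T(x)\le m(z)^2\,T(x).$$

Hence $m^2\le m(z)^2(1+T)$ on $A$. We also have $1+U\le(1+U(z))(1+T)$ there. Substituting these two bounds into the definition of $\varepsilon$ completes the proof. $\square$

## 4. Conclusion

The moderate-deviations accuracy of the $v_1$ approximation comes from the cubic error in $(2-t)/(2+t)\approx e^{-t}$. Monotonicity of $u$ controls the Riemann sum and the integration over tails, so the kink at $\beta$ needs no separate treatment. The argument relies on the birth–death structure. It does not apply as written to chains with larger jumps, such as the hospital and AR(1) models of Braverman, Dai, and Fang (2020).

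## Appendix. Proving Theorem 2

Constants in this appendix depend only on $\beta$. Let $U_0(x)=\int_0^x(y\wedge\beta)\,dy$, so that $Y_0$ has density proportional to $g_0=e^{-U_0}$. The proof of (11) used only that $U$ is convex with its minimum at the origin, so (11) also holds with $U_0$ and $g_0$ in place of $U$ and $g$.

Assume $R\ge1$, and let $A$ be a tail with endpoint $z\ge-\sqrt R$. Set $\eta=\delta(1+z)$ for a right tail and $\eta=\delta(1+|z|^3)$ for a left tail.

On $[0,\infty)$ we have $1\le v_1\le1+\delta\beta/2$, so $0\le U_0-U\le\delta\beta U/2$. For a right tail, $U\le(1+\beta z)(1+T)$ on $A$, and (11) gives

$$0\le\int_A(g-g_0)\le\frac{\delta\beta}2\int_AUg\le4\delta\beta(1+\beta z)\int_Ag.$$

On $(-\infty,0]$ we have $1\le1/v_1(x)\le1+\delta|x|$, so $0\le U-U_0\le\delta|x|^3/3\le\delta U_0^{3/2}$. For a left tail, (11) applied to $U_0$ gives, in the same way,

$$0\le\int_A(g_0-g)\le\delta\int_AU_0^{3/2}g_0\le8\delta\big(1+z^2/2\big)^{3/2}\int_Ag_0.$$

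Thus $\int_Ag_0/\int_Ag$ is within $C\eta$ of one when $\eta$ is sufficiently small. Taking the two tails with endpoint $0$ shows the same for $\int_{\mathbb R}g_0/\int_{\mathbb R}g$. Moreover, $\varepsilon(z)\le C\eta$ by (7) and $z\ge-\sqrt R$.

All four ratios in (6), with $g_0$ in place of $p$, are therefore within $C'\eta$ of one. The last step in the proof of Proposition 1 gives

$$\left|\frac{\mathbb P(Y_0\in A)}{\mathbb P(W\in A)}-1\right|\le16\,C'\eta$$

for sufficiently small $\eta$. In the ranges of Theorem 2 we have $\eta\le\delta+c_0+c_0^3$, which is small when $c_0$ is small and $R$ is large. The finitely many remaining values of $R$ are covered as in the proof of Theorem 1. $\square$
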